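# The ground state on the dumbbell graph at every mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the focusing nonlinear Schrödinger equation on the symmetric dumbbell graph for every mass, all edge lengths and every power $2<p\le4$, including the cubic case $p=4$. Up to phase, the ground state is the constant if and only if the mass is at most an explicit spectral threshold. Above the threshold there are exactly two ground states, mirror images of each other. They are monotone, nondegenerate and orbitally stable, and each lies on one analytic branch along which the mass has positive derivative. At fixed frequency the classification holds for every $p>2$.

## 1. Introduction

Let $\Gamma$ consist of two loops of length $2a$ joined by a bridge of length $2L$, so that $|\Gamma|=4a+2L$. Fix $p>2$ and put $\nu=p-2$. We consider
$$-u''+\omega u=|u|^{\nu}u \tag{1}$$
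on $\Gamma$ with Kirchhoff conditions. An *energy ground state* of mass $\mu$ is a minimizer of
$$E(u)=\tfrac12\|u'\|_2^2-\tfrac1p\|u\|_p^p\quad\text{on }\{u\in H^1(\Gamma):\|u\|_2^2=\mu\}.$$
An *action ground state* of frequency $\omega>0$ is a solution of (1) that minimizes $(\|u'\|_2^2+\omega\|u\|_2^2)/\|u\|_p^2$ on $H^1(\Gamma)\setminus\{0\}$. By compactness, the former exist for $p<6$ and the latter for all $p>2$.

The first positive eigenvalue of the Laplacian on $\Gamma$ is $\Omega^2$, where $\Omega$ is the smallest positive root of $2\tan(a\Omega)\tan(L\Omega)=1$. Set
$$\omega_*=\Omega^2/\nu,\qquad \mu_*=|\Gamma|\,\omega_*^{2/\nu}.$$

### Previous results

Marzuola and Pelinovsky [MP] studied $p=4$ and $a=\pi$. Their variables are $\Phi=u/\sqrt2$, $\Lambda=-\omega$ and $Q_0=\mu/2$, with $Q_0^*=\mu_*/2$. Their Theorem 1.1 states that the ground state is constant for $\mu<\mu_*$ and is a bifurcating asymmetric wave for $\mu$ slightly above $\mu_*$. Its proof uses local bifurcation and the second variation, so away from small mass it gives local rather than global minimality. Their Theorem 1.2 constructs, for large $\omega$, a wave localized in a loop and one localized in the bridge, and shows that the first has less energy at equal mass. The two regimes were connected only numerically.

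Later work gave the following.

- Goodman [G] clarified the bifurcation diagram by perturbative and numerical methods.
- Cacciapuoti, Dovetta and Serra [CDS] proved, on any compact graph, that the constant is a local minimizer below the spectral threshold and a global minimizer for sufficiently small mass.
- For $p=4$ and large mass, Berkolaiko, Marzuola and Pelinovsky [BMP] compared the energies of edge-localized states, and Kairzhan and Pelinovsky [KP] computed their Morse indices on loops.
- Non-perturbative uniqueness results are known on some noncompact graphs with a single junction [DST, ACT].
- Dovetta [D] showed that on every compact graph, if $p<6$ is close to $6$, some mass has two energy ground states with different frequencies.
- Dovetta and Guo [DG] proved uniqueness up to symmetry at every mass on an interval, for $2<p<2+\varepsilon$ with some $\varepsilon>0$.

### New results

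Functions on $\Gamma$ that are invariant under the reflection of each loop are identified with functions on $[0,\ell]$, where $\ell=2a+2L$. The endpoints $0$ and $\ell$ correspond to the midpoints of the loops. Put $b=a+2L$ and
$$I_-=(0,a),\quad I_0=(a,b),\quad I_+=(b,\ell),\qquad \rho=2\text{ on }I_\pm,\quad \rho=1\text{ on }I_0 .$$
Then $\int_\Gamma g=\int_0^\ell\rho g\,dx$, and (1) becomes
$$(\rho u')'=\rho(\omega u-|u|^\nu u),\qquad u'(0)=u'(\ell)=0, \tag{2}$$
with $u$ and $\rho u'$ continuous. An *increasing wave* is a positive solution of (2) with $\rho u'>0$ on $(0,\ell)$. Its *mirror image* is $u(\ell-\cdot)$.

**Theorem 1.** Let $p>2$ and $a,L>0$.

1. An increasing wave of frequency $\omega$ exists if and only if $\omega>\omega_*$, and it is then unique. This wave $u_\omega$ depends analytically on $\omega$ and tends uniformly to $\omega_*^{1/\nu}$ as $\omega\downarrow\omega_*$.
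2. Up to phase, the action ground states are the constant $\omega^{1/\nu}$ if $\omega\le\omega_*$, and $u_\omega$ and its mirror image if $\omega>\omega_*$.
3. For every $\omega>\omega_*$, the operator $\mathcal L=-\partial_x^2+\omega-(p-1)u_\omega^{\nu}$ on $L^2(\Gamma)$ has exactly one negative eigenvalue and trivial kernel.

**Theorem 2.** Let $2<p\le4$ and $a,L>0$. The mass $M(\omega)=\|u_\omega\|_2^2$ satisfies $M'>0$ and maps $(\omega_*,\infty)$ onto $(\mu_*,\infty)$. Up to phase, the energy ground states of mass $\mu$ are

- the constant $(\mu/|\Gamma|)^{1/2}$, if $0<\mu\le\mu_*$;
- $u_\omega$ and its mirror image, where $M(\omega)=\mu$, if $\mu>\mu_*$.

Each of them is orbitally stable in $H^1(\Gamma)$.

Theorem 2 thus solves the minimization problem of [MP] for all $Q_0$ and $L$. Moreover, their bifurcating wave and their loop-localized wave are the two ends of one branch of global minimizers, which has no folds and no secondary bifurcations (Section 7).

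Theorem 1 also yields, for every $p>2$, the Sobolev inequality with optimal constant
$$|\Gamma|^{1-2/p}\|u\|_p^2-\|u\|_2^2\le\frac{p-2}{\Omega^2}\|u'\|_2^2,\qquad u\in H^1(\Gamma).$$

By [D], Theorem 2 fails for $p$ close to $6$. We do not determine the largest admissible power.

We prove two complements. The first extends the range in [DG] to $2<p\le4$. The second shows that equal loops are essential.

**Theorem 3.** Theorems 1 and 2 also hold on an interval of length $\ell$ with Neumann conditions, with $\rho\equiv1$ and $\Omega=\pi/\ell$.

**Proposition 4.** Let $2<p<6$, let the loops have different lengths, and define $\mu_*$ from the first positive eigenvalue as above. Then the constant is not an energy ground state for $\mu$ slightly below $\mu_*$.

The main step is to show that *every* increasing wave is nondegenerate and, for $p\le4$, has $M'\ne0$. We use a change of variable that is classical in the study of period functions [S]. The rearrangement argument follows the preimage-counting method of [F, AST].

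## 2. Reduction to increasing waves

If $u$ is a ground state of either kind, so is $|u|$. Hence $|u|$ solves (1), and it is positive by ODE uniqueness and the Kirchhoff conditions. Equality of the kinetic energies forces $u$ to have constant phase. Integrating (1) shows that $\omega>0$.

**Lemma 5.** A positive nonconstant ground state of either kind is an increasing wave or the mirror image of one.

*Proof.* The function $u$ is analytic on each closed edge. So for all but finitely many $t$ in its range, $\{u=t\}$ consists of $N(t)<\infty$ non-vertex points, at which $u'\neq0$. For these $t$, the function $D(t)=|\{u<t\}|$ satisfies $D'(t)=\sum_{u=t}1/|u'|$.

Let $u^*$ be the nondecreasing function on $([0,\ell],\rho\,dx)$ that is equimeasurable with $u$. It is Lipschitz, because $u$ is Lipschitz and $\Gamma$ is connected. Define $x_t$ by $\int_0^{x_t}\rho=D(t)$. The coarea formula and the Cauchy–Schwarz inequality give
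$$\|u'\|_2^2=\int\sum_{u=t}|u'|\,dt\ge\int\frac{N(t)^2}{D'(t)}\,dt,\qquad \|(u^*)'\|_2^2=\int\frac{\rho(x_t)^2}{D'(t)}\,dt .$$
If $N(t)=1$, the level point disconnects $\Gamma$, so $\{u<t\}$ is a loop together with an adjacent part of the bridge. Then $2a<D(t)<2a+2L$ and $\rho(x_t)=1$. Hence $N(t)\ge\rho(x_t)$ almost everywhere.

By minimality, equality holds almost everywhere, and $u^*$ is a ground state. Since $\omega=(\|u\|_p^p-\|u'\|_2^2)/\|u\|_2^2$, it solves (2) with the same $\omega$.

If the nonnegative function $\rho(u^*)'$ vanished at an interior point, (2) would force $u^*=\omega^{1/\nu}$ there, and $u^*$ would be constant. So $u^*$ is an increasing wave.

For almost every $t\in(u^*(a),u^*(b))$ we have $N(t)=1$. The corresponding sets $\{u<t\}$ are nested, so they all contain the same loop. After a reflection they coincide with $\{u^*<t\}$, and hence $u=u^*$ on the bridge.

On each loop, the two outgoing derivatives of $u$ at the vertex have equal squares, by the first integral of (1). Their sum is nonzero by the Kirchhoff condition, so they are equal. Thus $u$ and $u^*$ have the same Cauchy data on both loops, and $u=u^*$. ∎

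## 3. Polar coordinates

The scaling $u\mapsto\omega_0^{-1/\nu}u(\cdot/\sqrt{\omega_0})$ dilates $\Gamma$, divides frequencies by $\omega_0$ and multiplies masses by a constant. Since $a$ and $L$ are arbitrary, we may take $\omega=1$ when studying a given wave.

Dots denote derivatives with respect to $u$. For $u>0$ define
$$f(u)=u^{p-1}-u,\qquad s(u)=\operatorname{sgn}(u-1)\Big(\tfrac2pu^p-u^2+\tfrac\nu p\Big)^{1/2},\qquad k=\dot s .$$
Since $s^2=2\int_1^uf$, the function $s$ is analytic, $k>0$, $sk=f$ and $k(1)^2=\nu$. In the cubic case $s=(u^2-1)/\sqrt2$ and $k=\sqrt2\,u$, and the next lemma is immediate.

**Lemma 6.**

(a) $\dot k>0$ and $s<uk$.

(b) $s\dot k/k^2\le Cf$, where $C=(p-1)/(3\nu)$.

(c) $\dot k/u^{p-1}$ is strictly decreasing.

(d) If $p\le4$, then $\gamma=u\dot k/k$ and $\dot k$ are nonincreasing, and $\gamma\ge\nu/2$.

*Proof.* Differentiating $sk=f$ twice gives
$$s\ddot k+3k\dot k=\ddot f=(p-1)\nu u^{p-3},\qquad\text{so}\qquad \frac{d}{du}(s^3\dot k)=s^2\ddot f. \tag{3}$$

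(a) Integrating from $1$ shows that $\dot k>0$ for $u\neq 1$, and (3) gives $\dot k(1)>0$. The function $uk-s$ is positive on $(0,1]$ and has derivative $u\dot k>0$.

(b) We have
$$\frac d{du}(Cf^3-s^3\dot k)=s^2\ddot f\,\Big(\frac{k^2}{\nu}\cdot\frac{u(p-1-u^{-\nu})}{\nu}-1\Big),$$
which has the sign of $u-1$. Hence $s^3\dot k\le Cf^3$. Divide by $f^2=s^2k^2$.

For (c) and (d) we use the following principle: if $\dot y(1)<0$ and $(u-1)\ddot y<0$ at every critical point of $y$, then $\dot y<0$ on $(0,\infty)$. Indeed, the critical point nearest to $1$ on either side would have $(u-1)\ddot y\ge0$.

(c) Let $y=\dot k/u^{p-1}>0$ and $Z=(p-1)us+3u^2k$. By (3),
$$u^2s\dot y+Zy=(p-1)\nu .$$
So $Z>0$ at $u=1$ and at critical points of $y$. At these points also $\dot Z>0$, because $Z/u$ has positive derivative. Differentiating the equation gives $(k+Z)\dot y=-\dot Zy<0$ at $u=1$, and $u^2s\ddot y=-\dot Zy<0$ at critical points. The principle applies.

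(d) Let $p<4$. The derivative of $f^2u^{-\nu}$ is $2fG$, where $G(u)=\nu+(1-\frac\nu2)(1-u^{-\nu})$. Therefore
$$k^2u^{-\nu}=\int_0^12\xi\,G\big(s^{-1}(\xi s(u))\big)\,d\xi .$$
Since $\dot G>0$, the right side has positive derivative. This means that $\gamma>\nu/2$.

Write $\partial=u\,d/du$, $r=s/(uk)$ and $q=(1-\gamma)(p-1-\gamma)$. From (3) and the identity $u\ddot f=(p-1)(k^2+s\dot k-sk/u)$ we obtain
$$\partial r=1-r(1+\gamma),\qquad r\,\partial\gamma=p-1-3\gamma-rq .$$
At $u=1$ we have $\gamma=(p-1)/3<1$, and differentiation gives $4\,\partial\gamma=-q<0$. At a critical point of $\gamma$ we have $rq=p-1-3\gamma$, so
$$r\,\partial^2\gamma=-q\,\partial r=-q+(1+\gamma)(p-1-3\gamma)=-2\gamma(2\gamma-\nu)<0 .$$
By the principle, $\gamma$ decreases. Moreover $\gamma=u\dot f/f-uk/s\to1$ as $u\to0$, so $\gamma<1$. Thus $k/u$ decreases, and so does $\dot k=\gamma k/u$. ∎

Let $u$ be an increasing wave with $\omega=1$. From now on $f,s,k,\dot k$ are evaluated at $u(x)$. On each of $I_-,I_0,I_+$ we have $u''=-f$, so
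$$R^2=u'^2+s^2$$
takes constant values $R_-^2,R_0^2,R_+^2$ there. Write
$$s=-R\cos\theta,\qquad u'=R\sin\theta,\qquad 0\le\theta\le\pi .$$
Then $\theta'=k$ on each interval. Since $u$ increases and $u'(0)=u'(\ell)=0$, we have $u(0)<1<u(\ell)$. Hence $\theta(0)=0$ and $\theta(\ell)=\pi$.

**Lemma 7.**

(a) $u(a)<1$, $R_+<R_-<R_0$, and $u<2$ everywhere.

(b) $\int_a^xf\,dx\le0$ for $a\le x\le b$.

(c) $\displaystyle\frac{R_0^2-R_-^2}{R_-^2}\int_a^bk\,dx\le\frac32$ and $\displaystyle\int_\Gamma k\ge\pi$.

*Proof.* Let $\theta_-<\theta_+$ be the values of $\theta$ at the two ends of the bridge. At a vertex, $u'$ on the loop is half of $u'$ on the bridge. So the angle on the loop is $T(\theta_\pm)$, where $T$ is the increasing bijection of $[0,\pi]$ defined by $\cot T(\theta)=2\cot\theta$. It satisfies
$$T(\pi-\theta)=\pi-T(\theta),\qquad T'(\theta)=\frac2{1+3\cos^2\theta}\ge\frac12 .$$
Consequently
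$$\int_0^ak=T(\theta_-),\qquad \int_a^bk=\theta_+-\theta_-,\qquad \int_b^\ell k=T(\pi-\theta_+), \tag{4}$$
and
$$R_\pm^2=R_0^2\big(1-\tfrac34\sin^2\theta_\pm\big). \tag{5}$$
The function $k(u(x))$ is strictly increasing and $I_\pm$ have the same length. Hence (4) gives
$$\theta_-<\theta_+<\pi-\theta_- .$$
So $\theta_-<\pi/2$, which means $u(a)<1$. Also $\sin\theta>\sin\theta_-$ for $\theta\in(\theta_-,\theta_+]$. With (5) this orders the radii. It also proves (b), because $\int_a^xf=R_0(\sin\theta_--\sin\theta(x))$ on the bridge.

Next, $s(u(\ell))^2=R_+^2\le R_-^2=s(u(0))^2<\nu/p$. Hence $u(\ell)^\nu<1+\nu/2$, so $u(\ell)<\sqrt e<2$.

For (c), put $\beta=\pi/2-\theta_-$. Then $\int_a^bk<2\beta$, while (5) gives
$$\frac{R_0^2-R_-^2}{R_-^2}=\frac3{1+4\tan^2\beta}\le\frac3{4\tan\beta}\le\frac3{4\beta}.$$
Finally, $2T(\theta)\ge\theta$ and (4) give $\int_\Gamma k\ge\pi$. ∎

## 4. Nondegeneracy

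Let $u$ be an increasing wave with $\omega=1$. Let $w$ solve
$$(\rho w')'=-\rho\dot fw,\qquad w(0)=-1,\quad w'(0)=0 .$$
The functions
$$A=\rho(uw'-u'w)=\rho u^2(w/u)',\qquad P=\rho(sw'-ku'w)$$
are continuous and vanish at $0$. Using $u\dot f-f=\nu u^{p-1}$ and $\dot f=k^2+s\dot k$, we find
$$A'=-\nu\rho u^{p-1}w,\qquad P'=-\rho R^2\dot k\,w. \tag{6}$$

**Proposition 8.** $A>0$ on $(0,\ell]$. In particular, $w'(\ell)>0$.

*Proof.* By (6), $A>0$ just to the right of $0$. Suppose that $A$ has a first positive zero $x_1\le\ell$. Then $w/u$ is strictly increasing on $[0,x_1]$, and $\int_0^{x_1}\rho u^{p-1}w=0$. So $w$ has exactly one zero $x_0$ in $[0,x_1]$. It is interior, and $(\rho w')(x_0)>0$.

With $y=\dot k/u^{p-1}$, Lemma 6(c) gives
$$\int_0^{x_1}\rho\dot kw=\int_0^{x_1}\rho u^{p-1}w\,\big[y(u)-y(u(x_0))\big]<0. \tag{7}$$
By (6), $P>0$ on $(0,x_0]$. At $x_0$ we have $P=s\rho w'$, so $u(x_0)>1$. By Lemma 7(a), $x_0>a$, and therefore
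$$\int_0^a\rho\dot kw<0. \tag{8}$$
Put $\xi=\min(x_1,b)$. We claim that
$$\int_a^\xi\dot kw<0. \tag{9}$$

This is clear if $x_0\ge b$, so let $x_0\in I_0$. On $I_0$ the quantity $h=u'w'+fw$ is constant, and its value at $x_0$ is positive. The identity $hs=u'P+kR_0^2w$, together with (6) and Lemma 6(b), gives
$$(P/k)'=-hs\dot k/k^2\ge-Chf\quad\text{on }I_0 .$$
By Lemma 7(b), $(P/k)(\xi)\ge(P/k)(a)>0$. Since $k$ increases, $P(\xi)>P(a)$. By (6), this is (9).

Combining (7), (8), (9) and Lemma 7(a), we obtain
$$-P(x_1)=R_+^2\int_0^{x_1}\rho\dot kw+(R_-^2-R_+^2)\int_0^a\rho\dot kw+(R_0^2-R_+^2)\int_a^\xi\dot kw<0 .$$
On the other hand, $A(x_1)=0$ and $w(x_1)>0$. So at $x_1$ we have $P=\rho u'w\,(s/u-k)\le0$, by Lemma 6(a). This is a contradiction. ∎

## 5. Proof of Theorem 1

**Part 1.** Fix $\omega>0$, put $\kappa=\omega^{1/\nu}$, and extend $\rho$ by $2$ beyond $\ell$. For $0<\alpha<\kappa$, solve the differential equation in (2) with $u(0)=\alpha$ and $u'(0)=0$. The first integral shows that the solution is global and bounded.

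The function $\rho u'$ increases while $0<u<\kappa$. It has a first positive zero $X(\alpha,\omega)$. Otherwise $u$ would increase to a finite limit. A limit at most $\kappa$ would keep $u'$ bounded away from zero at infinity, and a larger limit would force $\rho u'\to-\infty$.

We have $u(X)>\kappa$, so $\rho u'$ crosses zero transversally at $X$. Hence $X$ is continuous, and it is analytic near any point where $X=\ell$. Increasing waves correspond exactly to solutions of $X(\alpha,\omega)=\ell$.

At such a solution, $-\partial_\alpha u$ is, after scaling, the function $w$ of Section 4. Proposition 8 gives
$$\partial_\alpha X=-\frac{\partial_\alpha u'(\ell)}{u''(\ell)}<0 .$$
Every crossing of the level $\ell$ is therefore downward, so there is at most one. For small $\alpha$ we have $u<\kappa$ on $[0,\ell]$, and thus $X>\ell$. This holds locally uniformly in $\omega$.

As $\alpha\uparrow\kappa$, the quotient $(u-\kappa)/(\kappa-\alpha)$ converges on $[0,\ell]$, together with its derivative, to the solution of
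$$(\rho\phi')'=-\eta^2\rho\phi,\qquad \phi(0)=-1,\quad\phi'(0)=0,\qquad \eta^2=\nu\omega .$$
The polar angle of $(-\eta\phi,\phi')$ starts at $0$ and grows at rate $\eta$. At the vertices it changes by fixed increasing maps that preserve multiples of $\pi/2$. Its value at $\ell$ is therefore strictly increasing in $\eta$. For $\eta=\Omega$ the angle equals $\pi/2$ at $\ell/2$, by the definition of $\Omega$, and it equals $\pi$ at $\ell$, by symmetry. There are three cases.

- If $\omega>\omega_*$, then $\phi'<0$ somewhere in $(0,\ell)$. So $X<\ell$ for $\alpha$ near $\kappa$, and there is exactly one crossing $\alpha(\omega)$. It is analytic in $\omega$ by the implicit function theorem.
- If $\omega<\omega_*$, then $\phi'>0$ on $(0,\ell]$ and $\phi''(0)>0$. So $X>\ell$ for $\alpha$ near $\kappa$, and there is no crossing.
- If $\omega=\omega_*$, there is no crossing, since one would persist for slightly smaller $\omega$.

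As $\omega\downarrow\omega_*$, no limit point of $\alpha(\omega)$ can lie in $[0,\omega_*^{1/\nu})$. So $u_\omega\to\omega_*^{1/\nu}$ uniformly.

**Part 2.** At a positive action ground state $u$, the second variation shows that the linearized operator $\mathcal L$ is nonnegative on $\{u^{p-1}\}^\perp$. Also $\langle\mathcal Lu,u\rangle=-\nu\|u\|_p^p<0$. So $\mathcal L$ has exactly one negative eigenvalue.

At the constant, $\mathcal L=-\partial_x^2-\nu\omega$ has at least two negative eigenvalues if $\omega>\omega_*$. Part 2 now follows from Lemma 5 and Part 1.

**Part 3.** Only the kernel remains to be considered. The operator $\mathcal L$ commutes with the reflections of the loops. On the invariant functions its kernel is trivial, because $w'(\ell)\ne0$.

On functions that are odd on one loop and zero elsewhere, $\mathcal L$ acts as the Dirichlet operator on $I_-$ or $I_+$. Let $\psi>0$ be the first Dirichlet eigenfunction on $I_-$, with eigenvalue $\lambda$. Since $u'$ solves the linearized equation on $I_-$,
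$$\lambda\int_0^a\psi u'=-\psi'(a)\,u'(a-)>0 .$$
So $\lambda>0$. The same argument applies on $I_+$. ∎

## 6. Proof of Theorem 2

**Proposition 9.** If $2<p\le4$, then $M'(\omega)\ne0$ for all $\omega>\omega_*$.

*Proof.* Scale so that $\omega=1$, and put
$$v=\partial_\omega u_\omega,\qquad z=v-\frac u\nu,\qquad \chi=\dot kz+\frac k2 .$$
Then $\mathcal Lv=-u$. Since $\mathcal Lu=-\nu u^{p-1}$, we also have $\mathcal Lz=f$.

Steps 1–3 prove that $\int_\Gamma\chi\ge-3/4$. Steps 4–5 show that $M'=0$ would force $\int_\Gamma\chi\le-\pi/4$.

**Step 1: $v/u$ and $z/u$ are strictly increasing.** Let $B=\rho u^2(v/u)'$. Then $B(0)=B(\ell)=0$ and
$$B'=\rho(u^2-\nu u^{p-1}v). \tag{10}$$
With $A$ and $w$ as in Section 4, the function
$$W=\frac{AB'-A'B}{\rho u^p}=A\Big(u^{-\nu}-\frac{\nu v}u\Big)+\frac{\nu Bw}u$$
is continuous and vanishes at $0$. Differentiation gives $W'=-\nu u^{-\nu-1}u'A<0$. Hence $B/A$ is strictly decreasing on $(0,\ell]$. It vanishes at $\ell$, so $B>0$ on $(0,\ell)$.

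**Step 2: $\int_a^b\dot kz\le0$.** The function
$$S=\rho\big(sz'-ku'z-\tfrac12su'\big)$$
is continuous and vanishes at $0$ and $\ell$. From $\mathcal Lz=f$ we get $S'=-\rho R^2\chi$. Thus
$$\int_\Gamma R^2\chi=0. \tag{11}$$
By Step 1 and Lemma 6(d), $\chi/(u\dot k)=z/u+1/(2\gamma)$ is strictly increasing. So $\chi$ changes sign exactly once, from negative to positive, and $S>0$ on $(0,\ell)$.

Let $x_*>a$ be the point where $u=1$. There $S=-\rho ku'z$, so $z(x_*)<0$. By Step 1, $z<0$ on $[0,x_*]$.

If $z\le0$ on $I_0$, there is nothing to prove. Otherwise $z$ vanishes at some $x_0\in(x_*,b)$, and $s>0$ at that point. On $I_0$ the quantity $h=u'z'+fz-\frac12u'^2$ is constant, and
$$hs=u'S+kR_0^2z .$$
Evaluating at $x_0$ shows that $h>0$. The same identity gives $kR_0^2z\le hs$ on $I_0$.

By Lemma 6(a) and (d), $\dot k/k^2$ is decreasing. If $C_1>0$ is its value at $u=1$, then $s\dot k/k=f\dot k/k^2\le C_1f$. Lemma 7(b) now yields
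$$R_0^2\int_a^b\dot kz\le hC_1\int_a^bf\le0 .$$

**Step 3: the lower bound.** Rewrite (11) as
$$R_-^2\int_\Gamma\chi=(R_-^2-R_+^2)\int_b^\ell\rho\chi-(R_0^2-R_-^2)\int_a^b\chi .$$
The first term on the right is positive, since $R_+^2\int_b^\ell\rho\chi=S(b)>0$. By Step 2, $\int_a^b\chi\le\frac12\int_a^bk$. Lemma 7(c) gives
$$\int_\Gamma\chi\ge-\frac34. \tag{12}$$

Assume from now on that $M'=2\int_\Gamma uv=0$, and put $U=\int_\Gamma u$.

**Step 4: $\int_\Gamma v\le-U/(2\nu)$.** The function $F(x)=-\int_0^x\rho uv$ vanishes at both endpoints. By Step 1 it is positive between them. Define
$$m_j=\int_0^\ell Fu^ju'\,dx>0 .$$
For smooth $g$, integration by parts gives
$$\int_\Gamma g(u)\,v=\int_0^\ell F\,\Big(\frac{g(u)}u\Big)'dx .$$
By (10), $\nu\int_\Gamma u^{p-1}v=M$. Integrating $\mathcal Lv=-u$ gives $\int_\Gamma\dot fv=U$. Taking $g=1$, $g=u^{p-1}$ and $g=\dot f$, we obtain
$$\int_\Gamma v=-m_{-2},\qquad m_{\nu-1}=\frac M{\nu^2},\qquad m_{-2}+(\nu^2-1)\,m_{\nu-2}=U. \tag{13}$$
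Integrating (1) gives $\int_\Gamma u^{\nu+1}=U$. By Jensen's inequality for the probability measure $u\,dx/U$ on $\Gamma$, we have $M\le U$ if $\nu\ge1$, and $M\ge U$ if $\nu\le1$.

Suppose that $1\le\nu\le2$. The weighted AM–GM inequality gives $(\nu+1)u^{\nu-2}\le u^{-2}+\nu u^{\nu-1}$. So (13) implies
$$U\le m_{-2}+(\nu-1)\Big(m_{-2}+\frac M\nu\Big)\le\nu m_{-2}+\Big(1-\frac1\nu\Big)U .$$
Hence $m_{-2}\ge U/\nu^2\ge U/(2\nu)$.

Suppose that $0<\nu<1$. Since $u<2$, we have $m_{\nu-2}\ge m_{\nu-1}/2\ge U/(2\nu^2)$. So (13) implies
$$m_{-2}\ge U+\frac{1-\nu^2}{2\nu^2}\,U=\frac{1+\nu^2}{2\nu^2}\,U\ge\frac U\nu .$$

**Step 5: the upper bound.** By Step 4, $\int_\Gamma z\le-3U/(2\nu)$. On $[0,\ell]$, the function $\dot k$ is nonincreasing and $z/u$ is increasing. Apply Chebyshev's integral inequality for the measure $\rho u\,dx$, and then use $u\dot k\ge\nu k/2$:
$$\int_\Gamma\dot kz\le\frac1U\int_\Gamma u\dot k\int_\Gamma z\le-\frac3{2\nu}\int_\Gamma u\dot k\le-\frac34\int_\Gamma k .$$
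With Lemma 7(c), this gives
$$\int_\Gamma\chi\le-\frac14\int_\Gamma k\le-\frac\pi4 .$$
Since $\pi>3$, this contradicts (12). ∎

**Classification.** Let $\phi$ be a real eigenfunction of the Laplacian with eigenvalue $\Omega^2$, so that $\int_\Gamma\phi=0$. Let $\kappa=(\mu/|\Gamma|)^{1/2}$. The function
$$\kappa_\varepsilon=\kappa\Big(\sqrt{1-\varepsilon^2\|\phi\|_2^2/|\Gamma|}+\varepsilon\phi\Big)$$
has mass $\mu$, and
$$E(\kappa_\varepsilon)-E(\kappa)=\frac{\kappa^2}2(\Omega^2-\nu\kappa^\nu)\|\phi\|_2^2\,\varepsilon^2-\frac{(p-1)\nu\kappa^p}6\,\varepsilon^3\int_\Gamma\phi^3+O(\varepsilon^4). \tag{14}$$
So the constant is not a ground state when $\mu>\mu_*$. By Lemma 5 and Theorem 1, the range of $M$ therefore contains $(\mu_*,\infty)$.

We also know that $M(\omega)\to\mu_*$ as $\omega\downarrow\omega_*$, and that $M'$ never vanishes. Hence $M'>0$, and the range of $M$ is exactly $(\mu_*,\infty)$. Thus there is no increasing wave of mass $\mu\le\mu_*$, and there is exactly one of each mass $\mu>\mu_*$. Lemma 5 completes the classification.

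**Stability.** For $p<6$, the equation $i\psi_t=-\psi''-|\psi|^\nu\psi$ is globally well posed in $H^1(\Gamma)$ and conserves mass and energy [CDS, §3.3]. Minimizing sequences are bounded in $H^1(\Gamma)$ by the Gagliardo–Nirenberg inequality. They are relatively compact there, because $H^1(\Gamma)$ embeds compactly in $L^2$ and $L^p$.

The Cazenave–Lions argument [CL] then shows that the set of ground states of mass $\mu$ is stable. This set consists of one phase orbit or of two disjoint compact phase orbits. By continuity in time, each orbit is stable. ∎

## 7. Complements

**The waves of [MP].** The asymmetric waves near $\omega_*$ in [MP] bifurcate from the constant at a simple eigenvalue. By local uniqueness of the bifurcating curve and Theorem 1(1), they are $u_\omega/\sqrt2$ and its mirror image.

The large-frequency wave of [MP, Lemma 4.3] is symmetric on the right loop, where it increases from the vertex to the midpoint. On the other two edges it is positive and exponentially small, hence strictly convex. On the left loop both outgoing derivatives at the vertex are then negative, and they are equal by the first integral. So the wave is symmetric on that loop too, and $\rho u'>0$ on $(0,b]$ by (2). It is therefore an increasing wave, and equals $u_\omega/\sqrt2$ in the normalization of [MP].

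**Proof of Theorem 3.** On an interval, $\rho\equiv1$ and $R$ is constant. The preceding arguments simplify as follows.

- In Lemma 5, equality forces $N(t)=1$ almost everywhere, so $u$ is monotone.
- The bound $u<2$ has the same proof, and $\int k=\pi$.
- In Proposition 8, (7) alone gives $P(x_1)>0$.
- In Proposition 9, (11) gives $\int\chi=0$, which replaces the rest of Steps 2 and 3.

The remaining arguments are unchanged. ∎

**Proof of Proposition 4.** Let the loops have lengths $2a_-\ne2a_+$, and pass to the weighted interval as before. Let $\phi$ be the second Neumann eigenfunction of $-\rho^{-1}(\rho\phi')'$. It has mean zero and changes sign once, so we may take $\rho\phi'>0$ in the interior. Dilate the graph so that its eigenvalue is $1$.

Introduce polar coordinates as in Section 3, with $s=\phi$ and $k=1$. Formulas (4) and (5) still hold, so
$$a_-=T(\theta_-),\qquad a_+=T(\pi-\theta_+).$$
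In particular $a_\pm<\pi$. The modes that are odd on a loop have eigenvalues at least $(\pi/a_\pm)^2>1$. So $1$ is the first positive eigenvalue on the whole graph.

Since $\theta_-<\theta_+$ and $\theta_-\ne\pi-\theta_+$, the numbers $J_\pm=R_0\sin\theta_\pm$ are different. The integrals of $\rho\phi$ over $I_-,I_0,I_+$ are $-J_-$, $J_--J_+$ and $J_+$. Integration by parts gives $\int_\Gamma\phi^3=2\int_\Gamma\phi\,\phi'^2$. Hence, by (5),
$$\frac32\int_\Gamma\phi^3=\int_\Gamma R^2\phi=\frac34\,(J_-^3-J_+^3)\ne0 .$$
At $\mu=\mu_*$, expansion (14) therefore gives $E(\kappa_\varepsilon)<E(\kappa)$ for some small $\varepsilon$ of suitable sign. With this $\varepsilon$ fixed, the inequality persists for $\mu$ slightly below $\mu_*$. ∎
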